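\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newcommand{\bfk}{\mathbf k}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathfrak M}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title{Differential Type Operators: Rigidity and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their work on Rota's problem, Guo, Sit and Zhang introduced the identities $\lc xy\rc=N(x,y)$ of differential type. They characterized them by convergent rewriting and Gr\"obner-Shirshov bases, and asked for their classification. We study both questions with no assumption of termination. If the part of $N$ free of $\lc1\rc$ has order one, we prove that differential type forces all of $N$ to have order one, and that the characterization holds in a stronger form. For general $N$ the characterization is false. Moreover, it is undecidable whether a given identity is of differential type, even when its coefficients are $\pm1$. The classification problem therefore has no effective solution.
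\end{abstract}

\maketitle

\section{Introduction}

Many linear operators in algebra are defined by a product rule. Familiar cases are
\begin{align*}
\text{endomorphism}&&\delta(xy)&=\delta(x)\delta(y),\\
\text{derivation of weight }\lambda&&\delta(xy)&=\delta(x)y+x\delta(y)+\lambda\delta(x)\delta(y).
\end{align*}
Rota \cite{Ro} asked which identities a linear operator on an associative algebra can satisfy. Guo, Sit and Zhang \cite{GSZ} made the question precise for identities $\phi=\lc xy\rc-N(x,y)$, where $\lc\ \rc$ denotes the operator. They say that $\phi$ is of \emph{differential type} if the rules $\lc ab\rc\to N(a,b)$ rewrite every $N(ab,c)-N(a,bc)$ to zero. Their main theorem \cite[Theorem 5.7]{GSZ} asserts that this is equivalent to convergence of the rules, to the Gr\"obner-Shirshov property, and to an explicit description of the free objects. Their Problem 4.6 asks for all identities of differential type. Their Conjecture 4.7 proposes six families, and their Theorem 4.11 checks it by computer for an ansatz with at most two brackets on each variable.

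The link between rewriting and Gr\"obner-Shirshov bases was extended to general identities in \cite{GG}; see the survey \cite{GGZ}. Free algebras over algebras for the conjectured families were studied in \cite{QQWZ,QQZ}, and termination methods without monomial orders in \cite{LM}. However, termination is not part of the definition of differential type. It is deduced in \cite{GSZ} from a lexicographic order on words, which is not a well-order. We will see that termination can fail.

\subsection{Our approach}
We compare the following conditions, each required for every generating set $Z$. The notation is explained in Section \ref{sec:id}.
\begin{enumerate}
\item $\phi$ is of differential type.
\item $N(uv,w)-N(u,vw)$ reduces to $0$ for three distinct generators $u,v,w$.
\item The rewriting system $\Sigma_\phi$ is confluent.
\item $\Sigma_\phi$ is convergent, that is, confluent and terminating.
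\item $S_\phi$ is a Gr\"obner-Shirshov basis for some monomial order in which $\lc ab\rc$ is always the leading word of $\phi(a,b)$.
\item The reduced words form a basis of the quotient by the operated ideal of $S_\phi$.
\end{enumerate}
Conditions (1), (4), (5), (6) correspond to the four conditions of \cite[Theorem 5.7]{GSZ}. In (6), as in the rewriting rules, $\phi$ is imposed on non-unit words only.

The \emph{order} of $N$ is the largest number of brackets around $x$ or around $y$ in a monomial. Let $N_0$ be the sum of the monomials of $N$ that do not involve $\lc1\rc$.

\begin{theorem}\label{thm:A}
Let $\bfk$ be a field. Suppose that $N_0$ has order exactly one, or that $N$ has order at most one. Then conditions {\rm(1)--(6)} are equivalent, and they imply that $N$ has order at most one.
\end{theorem}

The first hypothesis allows arbitrary terms involving $\lc 1\rc$, of any order. It covers all such perturbations of derivations, endomorphisms and antimorphisms. For arbitrary $N$, differential type still implies that the reduced words are independent (Theorem \ref{thm:gen}). But it implies neither (4) nor (5) (Example \ref{ex:main}), and much more is true.

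\begin{theorem}\label{thm:B}
Let $\bfk$ be any nonzero commutative ring. From a Turing machine one can compute an expression $N$ with coefficients $\pm1$ such that {\rm(1), (2), (3), (6)} all hold if the machine halts on the blank tape, and all fail otherwise. In particular, no algorithm decides whether an identity is of differential type.
\end{theorem}

So no list of identities with decidable membership, such as the one in \cite[Conjecture 4.7]{GSZ}, can answer \cite[Problem 4.6]{GSZ}.

In Section \ref{sec:id} we replace termination by convergence in a completion. In Section \ref{sec:GS} we prove Theorem \ref{thm:A} by a Newton polygon argument. In Section \ref{sec:und} we prove Theorem \ref{thm:B}. The tiling problem used there is a form of Robinson's origin-constrained problem in the hyperbolic plane \cite{Rob}. The idea of letting one player choose where to rewrite and the other choose the outcome comes from the context-free games of \cite{MSS}.

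\section{Operator identities}\label{sec:id}

\subsection{Bracketed words and rewriting}
Let $\bfk$ be a nonzero commutative ring and $\MM(Z)$ the monoid of bracketed words on $Z$ \cite[Section 2]{GSZ}. A \emph{word} is an element of $\MM(Z)$ other than $1$. We write $\delta W=W'=\lc W\rc$, $W^{(i)}=\delta^iW$, and $e_i=\delta^i(1)$ for $i\ge1$. The \emph{letters} are the \emph{constants} $e_i$ and the \emph{$z$-letters} $z^{(i)}$ for $z\in Z$, $i\ge 0$. The \emph{order} of $z^{(i)}$ is $i$.

A word $W$ is uniquely a product of indecomposable words, its \emph{primes}. Their number is the \emph{breadth} $|W|$. A prime that is not a letter has the form $\delta^iW$ with $i\ge1$ and $|W|\ge2$. A \emph{factor} is a product of consecutive primes. If $q$ is a word with one occurrence of an extra symbol $\star$, then $q|_W$ is the result of substituting $W$ for $\star$, and $W$ is a \emph{subword} of $q|_W$. A word is \emph{reduced} if it is a product of letters. The \emph{degree} of a word is the number of occurrences of $\lc1\rc$.

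Let $F$ be the span of all words and $A$ the span of the reduced words. Let $E=\bfk\langle e_1,e_2,\dots\rangle$. Throughout, $N(x,y)$ is a linear combination of reduced words, each having exactly one $x$-letter, exactly one $y$-letter, and otherwise only constants. This is the requirement in \cite[Definitions 4.1, 4.3]{GSZ} that $N$ be totally linear and differentially reduced.

\begin{defn}
Put $\phi(a,b)=\delta(ab)-N(a,b)$ and $S_\phi=\{\phi(a,b)\mid a,b\text{ words}\}$. The operated ideal $I$ of $S_\phi$ is the span of all $q|_{\phi(a,b)}$. A step of $\Sigma_\phi$ replaces $f$ by $f-c\,q|_{\phi(a,b)}$, where $c\neq0$ is the coefficient of $q|_{\delta(ab)}$ in $f$. We say that $\phi$ is of \emph{differential type} if $N(ab,c)-N(a,bc)$ reduces to $0$ for all words $a,b,c$.
\end{defn}

Condition (6) says that $F=A\oplus I$.

\subsection{A completed model}
Let $\widehat A$ be the completion of $A$ with respect to degree. A linear map on $A$ has \emph{gain} $s$ if it raises both the degree and the breadth of each reduced word by $s$. For an operator $d$, let $N_d(a,b)$ be $N(a,b)$ with the brackets around $a$ and $b$ read as $d$.

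\begin{lemma}\label{lem:d}
There is a unique continuous operator $d=\sum_{s\ge0}d_s$ on $\widehat A$, with $d_s$ of gain $s$, such that $d(l)=l'$ and $d(lW)=N_d(l,W)$ for all letters $l$ and reduced words $W$.
\end{lemma}

\begin{proof}
The component of gain $s$ in $N_d(l,W)$ involves only the $d_t$ with $t\le s$. Where $d_s$ occurs, all other gains are zero, so $d_s$ is applied only to $l^{(i)}$ or to words of breadth $|W|$. Thus $d_s(lW)$ is determined by recursion on $s$ and then on the breadth.
\end{proof}

Let $\ev:F\to\widehat A$ be the homomorphism that fixes the letters and satisfies $\ev(\delta W)=d(\ev\,W)$. Call $\phi$ \emph{formally associative} if, for every $Z$, we have $d(ab)=N_d(a,b)$ for all $a,b\in\widehat A$. In that case $\ev(I)=0$, and so $A\cap I=0$.

\begin{prop}\label{prop:formal}
Each of {\rm(2)} and {\rm(6)} implies that $\phi$ is formally associative.
\end{prop}

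\begin{proof}
Assume (2). The reduction gives
\begin{equation}\label{eq:red}
N(uv,w)-N(u,vw)=\sum_i c_i\,q_i|_{\phi(a_i,b_i)} .
\end{equation}
At the start each word contains $u,v,w$ once each, and no bracket encloses all three. Rewriting preserves this. Hence each $a_ib_i$ omits one of the generators.

Let $C(a,b)=d(ab)-N_d(a,b)$, with components $C_s$ of gain $s$. We show that $C_s(a,b)=0$ for reduced words $a,b$, by induction on $s$ and then on $|ab|$. If $a$ is a letter, use Lemma \ref{lem:d}. Otherwise write $a=lX$ with $l$ a letter. Then
\[C(a,b)=N_d(l,Xb)-N_d(lX,b).\]
Substitute $l,X,b$ for $u,v,w$ in \eqref{eq:red} and apply $\ev$. Each $\phi$ on the right becomes $C$. In the component of gain $s$, the terms containing $C_t$ with $t<s$ vanish by induction. In the remaining terms all other gains are zero. There $C_s$ is applied to words of total breadth less than $|lXb|$, since a generator is omitted. These terms also vanish.

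Assume (6). Then $A\cong F/I$ carries an operator $\tilde d$ with $\tilde d(l)=l'$ and $\tilde d(ab)=N_{\tilde d}(a,b)$. The ideal $I$ is homogeneous in each generator. So for distinct generators $u_i$, every word of $\tilde d(u_1\cdots u_n)$ has exactly one $u_i$-letter for each $i$, and otherwise only constants. Substituting letters for the $u_i$ preserves $A$ and $I$. It follows that $\tilde d$ is a sum of maps of gain $s\geq0$. By Lemma \ref{lem:d}, $\tilde d=d$.
\end{proof}

\begin{theorem}\label{thm:gen}
For every $N$ we have {\rm(4)}$\Rightarrow${\rm(3)}$\Rightarrow${\rm(1)}$\Rightarrow${\rm(2)}$\Rightarrow A\cap I=0$. If every element of $F$ reduces to an element of $A$, then {\rm(1), (2), (3), (6)} are equivalent.
\end{theorem}

\begin{proof}
The word $q|_{\delta(ab)}$ does not occur in $q|_{N(a,b)}$. So for any $f$ and $c$, the elements $f$ and $f-c\,q|_{\phi(a,b)}$ reach a common element in at most one step each. Under (3), every element of $I$ therefore reduces to $0$. As $N(ab,c)-N(a,bc)=\phi(a,bc)-\phi(ab,c)$, this gives (1). Proposition \ref{prop:formal} gives (2)$\Rightarrow A\cap I=0$.

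If every element reduces into $A$, then $A\cap I=0$ is equivalent to (6). It also makes the reduced form unique, which gives (3).
\end{proof}

\section{Convergent rewriting and Gr\"obner-Shirshov bases}\label{sec:GS}

In this section $\bfk$ is a field. A \emph{monomial order} is a well-order on $\MM(Z)$, with least element $1$, such that $U<W$ implies $q|_U<q|_W$. We use two results of \cite{GSZ}. Suppose that $\delta(ab)$ is the leading word of each $\phi(a,b)$ for a monomial order. Then $\Sigma_\phi$ terminates \cite[Proposition 5.5]{GSZ}. Also, $S_\phi$ is a Gr\"obner-Shirshov basis if and only if $F=A\oplus I$, by the Composition-Diamond lemma \cite[Theorem 3.13]{GSZ}.

\subsection{A monomial order}

\begin{lemma}\label{lem:order}
If $N$ has order at most one, then $\delta(ab)$ is the leading word of every $\phi(a,b)$ for some monomial order.
\end{lemma}

\begin{proof}
Choose an integer $C\ge2$ larger than the degree of each monomial of $N$ and the index of each constant in $N$. Define $\omega(1)=0$, $\omega(z)=C$ for $z\in Z$, $\omega(UW)=\omega(U)+\omega(W)$ and $\omega(\delta U)=\psi(\omega(U))$, where
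\[\psi(0)=C,\qquad \psi(t)=t+1\quad(C\le t<2C),\qquad\psi(t)=t^2\quad(t\ge2C).\]
Well-order $Z\cup\{\lc,\rc\}$. Compare elements of $\MM(Z)$ by $\omega$, then by their length as strings, then lexicographically. As $\psi$ is strictly increasing, this is a monomial order.

Let $s=\omega(a)$ and $t=\omega(b)$, so $s,t\ge C$. Each constant of $N$ has weight less than $2C$. Hence each word of $N(a,b)$ has weight less than $s^2+t^2+2C^2\le(s+t)^2=\omega(\delta(ab))$.
\end{proof}

\subsection{Rigidity}
Suppose that $\phi$ is formally associative and that $N_0$ has order one. Taking gain zero shows that $d_0(ab)=N_0(a,b)$, with brackets read as $d_0$.

\begin{lemma}\label{lem:N0}
One of the following holds. Here $\sigma=\lambda+\mu d_0\ne0$ with $\lambda,\mu\in\bfk$. Also $l$ is a $z$-letter, $X,Y$ are possibly empty reduced words without $z$, and $\sigma$ fixes the empty word.
\begin{enumerate}
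\item[(I)] $\sigma$ is an endomorphism of $A$, $x$ precedes $y$ in every monomial of $N_0$, and the part of $d_0(XlY)$ containing $l'$ is $\sigma(X)l'\sigma(Y)$.
\item[(II)] $\sigma$ is an anti-endomorphism of $A$, $\mu\neq0$, and that part is $\sigma(Y)l'\sigma(X)$.
\item[(III)] $N_0=x'y$ or $N_0=xy'$. In this case put $\sigma=\mathrm{id}$.
\end{enumerate}
In each case $\sigma$ is injective and preserves breadth.
\end{lemma}

\begin{proof}
Write the part of $N_0$ containing $x'$ as $x'\sigma(y)+\bar\sigma(y)x'$, with $\sigma,\bar\sigma$ in the span of $\mathrm{id}$ and $d_0$. Compare the words containing $u'$ in $N_0(uv,w)=N_0(u,vw)$. We find that $\sigma$ is multiplicative, $\bar\sigma$ is anti-multiplicative, and one of them is zero. The same holds for the part containing $y'$.

If one of these maps is $\lambda+\mu d_0$ with $\mu\ne0$, rename it $\sigma$. Then $\mu N_0+\lambda xy$ equals $\sigma(x)\sigma(y)$ or $\sigma(y)\sigma(x)$, giving (I) or (II). Otherwise
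\[N_0=\epsilon x'y+\epsilon'xy'+\alpha xy+\beta yx\]
with $\epsilon,\epsilon'\in\{0,1\}$ not both zero. The coefficient of $wuv$ gives $\beta=0$. If $\epsilon=\epsilon'=1$, we have (I) with $\sigma=\mathrm{id}$. If not, the coefficient of $uvw$ gives $\alpha=0$, and we have (III). Finally, $\sigma$ is injective on the span of the letters, hence on $A$.
\end{proof}

\begin{prop}\label{prop:rigid}
If $\phi$ is formally associative and $N_0$ has order one, then $N$ has order one.
\end{prop}

\begin{proof}
Suppose not. Let $\rho>0$ be least such that every monomial of $N$ of degree $t$ has $x$-order and $y$-order at most $1+\rho t$. Let $N^x$ (resp.\ $N^y$) be the sum of the monomials whose $x$-order (resp.\ $y$-order) equals this bound. We will show that $N^x$ contains no $x^{(i)}$ with $i\ge2$. By left-right symmetry $N^y$ contains no such $y^{(i)}$, and this contradicts the choice of $\rho$.

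\step{Step 1. The extremal operator.}
Take $Z=\{u,v,w\}$. Let $\UU\subset\widehat A$ be the closed span of the reduced words with exactly one $u$-letter. Call the order of that letter the \emph{height}. By the recursion of Lemma \ref{lem:d}, $d_s$ raises height by at most $1+\rho s$. Indeed, a monomial of degree $t$ applies $d$ at most $1+\rho t$ times to the factor containing $u$, and these applications have total gain at most $s-t$.

Let $D_s$ be the part of $d_s$ that raises height by exactly $1+\rho s$, and put $D=\sum_s D_s$. The case of equality in this estimate, applied to $d(ab)=N_d(a,b)$, gives
\[D(WX)=N^x(W,X),\qquad D(XW)=N^y(X,W)\]
for $W\in\UU$ and reduced words $X$ without $u$. Here brackets around $W$ are read as $D$, and brackets around $X$ as $d_0$. In particular
\begin{equation}\label{eq:E}
N^x(uv,w)=N^x(u,vw).
\end{equation}
Write
\[N^x(x,y)=\sum_{j,\gamma}T_{j\gamma}(x)\,y^{(j)}\gamma+\sum_{j,\gamma}\gamma\,y^{(j)}\,T^*_{j\gamma}(x),\]
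where $\gamma$ runs over possibly empty products of constants. The \emph{coefficients} $T_{j\gamma},T^*_{j\gamma}$ are finite sums $\sum_{i\ge1}\kappa_iD^i$, with $\kappa_i\in E\otimes E^{\rm op}$ acting by left and right multiplication. For such a sum $T\ne0$, its \emph{lowest} and \emph{highest index} are the least and the greatest $i$ with $\kappa_i\ne0$.

A tensor product of two free algebras is a domain, so each $\kappa_i\neq0$ acts injectively on $\UU$. Also $D-D_0$ raises height by more than one. In cases (I) and (II), Lemma \ref{lem:N0} thus gives the following.
\begin{itemize}
\item[$(*)$] If $T$ has lowest index $i$, and $W\neq 0$ has component of lowest height $W_0$, then the component of lowest height in $T(W)$ is $\kappa_iD_0^i(W_0)\neq0$.
\end{itemize}
If $N_0=x'y$, then $(*)$ holds provided all words of $W$ begin with the $u$-letter.

\step{Step 2. The case $N_0=xy'$.}
Here $N^x=0$. Otherwise its least $x$-order is some $r\ge2$. As $d_0^j(vw)=vw^{(j)}$, the right side of \eqref{eq:E} contains a word of height $r$. But $D(uv)$ has height at least $2$, so all words on the left have height greater than $r$.

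From now on we exclude $N_0=xy'$. By symmetry, in the remaining case (III) we have $N^y=0$. So in that case $D$ kills every word that does not begin with the $u$-letter.

\step{Step 3. The coefficients.}
Let $J$ be the largest $y$-order in $N^x$. The right side of \eqref{eq:E} has $v$-order at most $J$. Hence
\begin{equation}\label{eq:bound}
T(uv)\text{ has $v$-order at most $J$, for every coefficient $T$.}
\end{equation}
On the left of \eqref{eq:E}, $w$ never lies between $u$ and $v$. On the right, the part of $d_0^j(vw)$ of $v$-order $j$ is $v^{(j)}\sigma^j(w)$, with the factors reversed in case (II) for odd $j$. Comparing the two sides gives:
\begin{itemize}
\item in cases (I) and (III), all $T^*_{j\gamma}$ vanish;
\item in case (II), all $T^*_{J\gamma}$ vanish if $J$ is even, and all $T_{J\gamma}$ vanish if $J$ is odd.
\end{itemize}
In case (III) the right side has $w$-order $0$, so $J=0$ by $(*)$.

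In case (II) we have $J\ge1$, and we claim that $J$ equals the largest $x$-order $J'$ in $N^y$. Let $T\ne0$ be a coefficient with $j=J$. The words of \eqref{eq:E} containing $w^{(J)}$ show that $T(uv)$ is $T(u)\sigma^J(v)$ or $\sigma^J(v)T(u)$. Since $D_0^i(uv)$ has $v$-order $i$, $(*)$ shows that $T$ has lowest index $J$. Then $T(vu)$ has $v$-order at least $J$, again by $(*)$. But $N^x(vu,w)=N^y(v,uw)$ has $v$-order at most $J'$. So $J\le J'$, and equality follows by symmetry.

\step{Step 4. The case $J\ge1$.}
We claim that $D^i(uv)$ has $v$-order exactly $iJ$, and that its part of this order is a finite sum $\sum_\gamma W_\gamma v^{(iJ)}\gamma$ with $W_\gamma\in\UU$. In case (II) it may instead be the mirror image of such a sum.

By Step 3, $D$ raises the $v$-order of the words that occur by at most $J$. The part of $D(\sum_\gamma W_\gamma v^{(n)}\gamma)$ of order $n+J$ is
\[\sum_{\gamma,\eta}T_{J\eta}(W_\gamma)\,v^{(n+J)}\sigma^J(\gamma)\eta,\]
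or, in case (II) with $J$ odd, the mirror expression with $T^*_{J\eta}$. Keep only the longest $\gamma$ and the longest $\eta$ that occur. The elements $\sigma^J(\gamma)\eta$ are then independent, and $T_{J\eta}(W_\gamma)\ne0$ by $(*)$. So the sum is nonzero. Mirror sums are treated in the same way with $N^y$, and the claim follows by induction.

If a coefficient $T$ has highest index $p$, then $T(uv)$ has $v$-order $pJ$. So $p=1$ by \eqref{eq:bound}.

\step{Step 5. The case $J=0$.}
Now $N^x=\sum_\gamma T_\gamma(x)y\gamma$, and \eqref{eq:E} gives $T_\gamma(uv)=T_\gamma(u)v$.

In case (I) put $\pi=\mathrm{id}$ and $\bar T_\gamma=T_\gamma$. In case (III) let $\pi$ be the projection onto the words beginning with the $u$-letter, and obtain $\bar T_\gamma$ from $T_\gamma$ by deleting the terms with a nonempty left multiplier. In both cases $D=D\pi$ and $\pi T_\gamma=\pi\bar T_\gamma$. Hence
\[D^i(uv)=\sum T_{\gamma_i}\,\pi\bar T_{\gamma_{i-1}}\cdots\pi\bar T_{\gamma_1}(u)\;v\,\gamma_1\cdots\gamma_i .\]
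Let $\ell$ be the greatest length of a $\gamma$ with $T_\gamma\neq0$. Let $r$ be the least of the lowest indices of the $T_\gamma$ with $|\gamma|=\ell$. Define $\bar\ell,\bar r$ likewise from the $\bar T_\gamma$, which are not all zero because $N_0$ contains $x'y$.

Call the part of a word after $v$ its \emph{tail}. By $(*)$, the longest tails in $D^i(uv)$ have length $\ell+(i-1)\bar\ell$, and the lowest height among the words with such tails is $r+(i-1)\bar r$. Multiplying by $\kappa_i\ne0$ does not shorten the longest tails, and does not change the lowest height among the words that carry them. These heights differ for different $i$. So the longest tails cannot cancel in $\sum_i\kappa_iD^i(uv)$.

Thus, for a nonzero coefficient $T$, the element $T(uv)$ has a tail of length at least $\ell$. As $T(uv)=T(u)v$, we get $\ell=0$. So $N^x=T(x)y$ and $D(uv)=T(u)v=T(uv)$. By $(*)$, $T=D$, that is, $N^x=x'y$.
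\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Condition (5) implies (6). So by Proposition \ref{prop:formal} and Theorem \ref{thm:gen}, each of (1)--(6) implies formal associativity. Then $A\cap I=0$, and $N$ has order at most one by Proposition \ref{prop:rigid}. By Lemma \ref{lem:order}, $\Sigma_\phi$ terminates, so (6) holds. Theorem \ref{thm:gen} now gives (1)--(4), and the Composition-Diamond lemma gives (5).
\end{proof}

\section{Undecidability of differential type}\label{sec:und}

Again $\bfk$ is any nonzero commutative ring.

\subsection{Vanishing words}
Call $N$ \emph{deep} if each of its monomials has positive degree, $x$-order at least $2$ and $y$-order at least $2$. Then every word of $N(a,b)$ has breadth at least $3$ and contains $\delta^2a$ and $\delta^2b$.

The \emph{vanishing} words are defined inductively: $q|_{\delta(ab)}$ vanishes if every word occurring in $q|_{N(a,b)}$ vanishes. In particular it vanishes if $N(a,b)=0$. A word with a vanishing subword vanishes. A linear combination of vanishing words reduces to $0$: always rewrite a word that entered at the latest stage of the induction, using the step that admitted it.

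\begin{lemma}\label{lem:van}
Let $N$ be deep and let $P$ be a proper factor of $W$.
\begin{enumerate}
\item[(a)] If $\delta^2P$ vanishes, then $\delta W$ vanishes.
\item[(b)] If $\delta^nP$ vanishes for some $n$, then $\delta^2W$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $W=PY$ or $W=XP$, split $W$ there. All resulting words contain $\delta^2P$. If $W=X\cdot PY$, all resulting words contain $\delta(PY)$.

(b) We show by descending induction on $j$ that $\delta^2(P^{(j)}Y)$ and $\delta^2(YP^{(j)})$ vanish for all words $Y$. This is clear for $j\ge n$. Otherwise, rewrite the inner bracket by splitting off $Y$. This gives words $\delta U$, where $|U|\ge3$ and $U$ has a prime $P^{(j')}$ with $j'>j$. This prime and a neighbour form a proper factor of $U$. So $\delta U$ vanishes by induction and (a).

The case $j=0$ settles $W=PY$ and $W=YP$. Rewriting $\delta^2(X\cdot PY)$ gives words containing $\delta^2(PY)$, which settles the last case.
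\end{proof}

\begin{lemma}\label{lem:suff}
Let $N$ be deep. If $\delta W$ vanishes for every word $W$ occurring in any $N(a,b)$, then {\rm(1), (2), (3), (6)} hold.
\end{lemma}

\begin{proof}
Every $\delta^2(ab)$ vanishes. Hence so do all words of $N(ab,c)$ and $N(a,bc)$. This gives (1), and shows that every $\delta(abc)$ vanishes.

Consider a word that is neither reduced nor vanishing. An innermost bracket with content of breadth at least $2$ is $\delta(l_1l_2)$ with $l_1,l_2$ letters, and it is not the whole content of another bracket. Rewriting it lowers the number of brackets with content of breadth at least $2$. Alternating such steps with the removal of vanishing words reduces every element into $A$. Now apply Theorem \ref{thm:gen}.
\end{proof}

\begin{exam}\label{ex:main}
Let
\[N(x,y)=\lc1\rc\lc1\rc\,\bigl(\lc\lc x\rc\rc\lc\lc y\rc\rc-\lc\lc y\rc\rc\lc\lc x\rc\rc\bigr).\]
Since $N(e_1,e_1)=0$, the word $\delta^2(e_1e_1)$ vanishes. By Lemmas \ref{lem:van}(a) and \ref{lem:suff}, $\phi$ is of differential type.

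Let $l$ be a $u$-letter. Rewriting $\delta^2(e_1\cdot l)$ produces $\delta(e_1\cdot e_1l''e_3)$. Splitting as shown produces a word containing $\delta^2(e_1l''\cdot e_3)$, and splitting this produces a word containing $\delta^2(e_1l'')$. We can repeat this forever. Each step creates words of higher degree than all earlier ones, so they do not cancel. Thus (4) fails, and (5) fails for every monomial order. So \cite[Theorem 5.7]{GSZ} does not hold as stated.
\end{exam}

\subsection{Tile systems}

\begin{defn}
A \emph{tile system} is a finite set $\Gamma=\{g_0,g\}\sqcup\Gamma^\circ$ with relations $H\subseteq\Gamma\times\Gamma^\circ$ and $V\subseteq\Gamma^\circ\times\Gamma$. The tiles $g_0,g$ are \emph{seeds}, and the others are \emph{ordinary}. For ordinary $c$ we put $B_c=\{z\in\Gamma\mid(c,z)\notin V\}$, and we require $|B_c|\ge2$. A \emph{tiling} is a map $\theta:\mathbb N^2\to\Gamma$ with $\theta(0,0)=g_0$, $\theta(n,0)=g$ for $n\ge1$, and
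\[(\theta(n,t),\theta(n,t+1))\in H\quad(t\ge0),\qquad(\theta(n,t),\theta(n+1,2t-2))\in V\quad(t\ge1).\]
\end{defn}

The next lemma is the argument of Robinson \cite{Rob}, adapted to this definition.

\begin{lemma}\label{lem:tile}
From a Turing machine one can compute a tile system that has a tiling if and only if the machine does not halt on the blank tape.
\end{lemma}

\begin{proof}
Encode the run on a one-sided tape by sequences $s_n$ over a finite alphabet $Q$ with blank $0$. Thus $s_0=(q_0,0,0,\dots)$, $s_n(-1)=0$ and
\[s_{n+1}(i)=\Phi(s_n(i-1),s_n(i),s_n(i+1))\]
for a local rule $\Phi$. The machine halts if and only if a designated symbol appears.

A \emph{cell} is a triple $(l,c,r)\in Q^3$ whose centre $c$ is not the designated symbol. It has left colour $(l,c)$ and right colour $(c,r)$. A \emph{wire} is a pair $(l,r)\in Q^2$, and both its colours are $(l,r)$. The ordinary tiles are two symbols $h_0,h$ and three disjoint kinds: \emph{top} tiles (cells with $r=0$), \emph{even} tiles (cells and wires) and \emph{odd} tiles (wires).

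The relation $H$ consists of $(g_0,h_0)$ and $(g,h)$; $h_0$ followed by the top tile $(0,q_0,0)$; $h$ followed by any even cell with $l=0$; and all top-top, even-odd and odd-even pairs whose adjacent colours agree. The relation $V$ consists of $(h_0,g)$ and $(h,g)$; any wire paired with any even wire; and any cell $(l,c,r)$ paired with any even cell of centre $\Phi(l,c,r)$. Note that $g_0,h_0\in B_c$ for all $c$.

By induction on $n$, row $n$ of a tiling has its cells exactly at the positions $t=2+2^ni$, and they are $(s_n(i-1),s_n(i),s_n(i+1))$. So the machine does not halt. Conversely, if it does not halt, these cells joined by wires form a tiling.
\end{proof}

\subsection{The identity of a tile system}
Fix a tile system and put $\Lambda=\Gamma\cup\{e_1\}$. Identify the tiles, and further symbols $\sharp$, $\flat$ and $s_\lambda$ for $\lambda\in\Lambda\cup\{*\}$, with distinct constants $e_i$, where $i>1$ and $i\equiv1\pmod4$. Call these constants and $e_1$ the \emph{named} letters. Let $M$ be their largest index and put $\tau=\delta^M$. Then $\tau(W)$ is never a named letter, and neither is $\delta^2z$ for a tile $z$.

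With sums over the permutations $\pi$ of $\{0,\dots,r\}$, define
\begin{align*}
[y_0,\dots,y_r]&=\sum_\pi\sgn(\pi)\,\tau(y_{\pi0})\,\tau(y_{\pi1})\cdots\tau(y_{\pi r}),\\
\langle y_0,\dots,y_r\rangle&=\sum_\pi\sgn(\pi)\,\delta^2(y_{\pi0})\;\tau(y_{\pi1})\flat\cdots\tau(y_{\pi r})\flat .
\end{align*}
Both are zero if two entries coincide. A set of constants used as an argument is listed by increasing index. Put
\begin{align*}
G_c(y)&=\sum_{(c,\hat c)\in H}\hat c\,\langle y,B_c\rangle\quad(c\text{ ordinary}),&G_{e_1}(y)&=\sharp\,[y,\flat],\\
G_c(y)&=\sum_{(c,\hat c)\in H}\hat c\,g\,\sharp\,\tau(y)\quad(c\text{ a seed}),&G_*(y)&=\sharp\,\tau(y),
\end{align*}
and
\begin{equation}\label{eq:N}
N(x,y)=\sum_{\lambda\in\Lambda\cup\{*\}}G_\lambda(y)\,[x,\Lambda\setminus\{\lambda\}]\,s_\lambda\,g_0\,e_1 .
\end{equation}
This $N$ is deep, and its coefficients are $\pm1$. For $\lambda\in\Lambda$, only the summand indexed by $\lambda$ survives in $N(\lambda,y)$. Hence
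\begin{equation}\label{eq:dead}
N(e_1,\flat)=0,\qquad N(c,z)=0\quad(c\in\Gamma^\circ,\ z\in B_c).
\end{equation}
Below, the \emph{string} of a word is its expression as a sequence of letters and of the brackets that are not part of a letter.

\subsection{Systems without a tiling}

\begin{prop}\label{prop:no}
If there is no tiling, then \eqref{eq:N} satisfies {\rm(1), (2), (3), (6)}.
\end{prop}

\begin{proof}
Call $W$ \emph{alive} if no $\delta^nW$ vanishes. We have three rules.
\begin{enumerate}
\item[(A1)] If $W$ is alive, so are $\delta W$ and all subwords of $W$.
\item[(A2)] If $q|_{\delta(ab)}$ is alive, then some word of $q|_{N(a,b)}$ is alive.
\item[(A3)] The following are not alive: $e_1\flat$; $cz$ with $z\in B_c$; and $\tau(b)\flat$ when $b$ is not a letter.
\end{enumerate}
Rule (A1) follows from Lemma \ref{lem:van}(b), and (A2) from the definition. The first two cases of (A3) follow from \eqref{eq:dead}. In the third case $\tau(b)=\delta^iW$ with $i\ge1$ and $|W|\ge2$. If $\tau(b)\flat$ were alive, then $i$ applications of (A2), removing these brackets from the inside out, would give an alive word ending in $e_1\flat$.

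Suppose that $g_0e_1$ is alive. We construct a tiling. We maintain an alive word, initially $g_0e_1$, whose string begins with
\[\lc^{\,j_0}c_0\,\lc^{\,j_1}c_1\cdots\lc^{\,j_r}c_r .\]
Here $c_0,\dots,c_{r-1}$ are ordinary tiles, $c_r$ is a seed, and the next symbol exists and is not a closing bracket. By (A1) we may increase $j_0$ at will.

If $j_n\ge1$, the bracket just before $c_n$ encloses $c_nb$ for a word $b$. To \emph{advance row $n$}, apply (A2) to $\delta(c_n\cdot b)$. This lowers $j_n$ by one and replaces $c_n$ by an $H$-successor. If $n=r$, it also appends $c_{r+1}=g$, with $j_{r+1}=0$ and with $\sharp$ as the next symbol. If $n<r$, then $b$ is not a letter. By (A3), the alive word must then come from a term of $\langle b,B_{c_n}\rangle$ that begins with $\delta^2b$. So $j_{n+1}$ increases by two, and the later $c_i,j_i$ are unchanged.

Fix $R$. For $n\le R$ define a procedure $C_n$: advance row $n$; then, if $n<R$ and row $n$ has been advanced at least twice, perform $C_{n+1}$ twice. Perform $C_0$ a total of $R+2$ times. Every row $n\le R$ is then advanced at least $R+2$ times. Let $\theta(n,t)$ be the value of $c_n$ after $t$ advances.

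For $n<R$, at the end of the $t$-th run of $C_n$ we have $j_{n+1}=0$, and row $n+1$ has been advanced $2t-2$ times. So $\theta(n,t)\theta(n+1,2t-2)$ is a subword of an alive word, and this pair lies in $V$ by (A3). Thus $\theta$ satisfies all tiling constraints within $\{0,\dots,R\}^2$. As $R$ is arbitrary, K\"onig's lemma gives a tiling.

Hence $g_0e_1$ is not alive. Every word $W$ of $N(a,b)$ has a proper factor $P=s_\lambda g_0e_1$. By Lemma \ref{lem:van}, $\delta^2P$ and then $\delta W$ vanish. Lemma \ref{lem:suff} completes the proof.
\end{proof}

\subsection{Systems with a tiling}
Fix a tiling $\theta$ and let $Z=\{u,v,w\}$. We construct a linear functional that kills $I$ but not $\delta(uvw)$.

A \emph{labelled word} is a word in which each letter that is a tile $c$ carries a label $(n,t)$ with $\theta(n,t)=c$. For labelled words $a,b$ we select one term $\mu(a,b)$ of \eqref{eq:N}. Put $\lambda=a$ if $a\in\Lambda$, and $\lambda=*$ otherwise. Select the following term of $G_\lambda(b)$.
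\begin{itemize}
\item If $a$ is a seed with label $(n,0)$, take $\hat c\,g\,\sharp\,\tau(b)$, where $\hat c=\theta(n,1)$. Label $\hat c$ by $(n,1)$ and $g$ by $(n+1,0)$.
\item If $a$ is an ordinary tile with label $(n,t)$, take $\hat c=\theta(n,t+1)$, labelled $(n,t+1)$, followed by a term of $\langle b,B_a\rangle$. Use the identity permutation if $b$ is not a letter. If $b$ is a letter, use a fixed even permutation with $\pi0\ne0$, which exists since $|B_a|\ge2$.
\item If $a=e_1$, take $\sharp\,\tau(b)\tau(\flat)$. If $\lambda=*$, take $\sharp\,\tau(b)$.
\end{itemize}
Follow this by the term of $[a,\Lambda\setminus\{\lambda\}]$ given by the identity permutation, and then by $s_\lambda g_0e_1$ with $g_0$ labelled $(0,0)$. Labels inside $a$ and $b$ are kept, except that a single tile loses its label when $\tau$ is applied to it.

A \emph{move} replaces $q|_{\delta(ab)}$ by $q|_{\mu(a,b)}$. A labelled word is \emph{reachable} if it arises from $\delta(uvw)$ by moves.

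\begin{lemma}\label{lem:inv}
If $q|_{\delta(ab)}$ is reachable, then $\mu(a,b)$ has coefficient $1$ in $N(a,b)$.
\end{lemma}

\begin{proof}
We show that the string of every reachable word has two properties.
\begin{enumerate}
\item[(i)] If a tile labelled $(n,t)$ is followed by $j\ge0$ opening brackets and then by a tile, the latter has a label $(n+1,t')$ with $t'+j=2t-2$.
\item[(ii)] Each $\flat$ is immediately preceded by an opening bracket or by a letter other than $e_1$.
\end{enumerate}
Both hold for $\delta(uvw)$. Consider a move on $\delta(ab)$, and call a pair of tiles as in (i) a \emph{link}. Links within $a$, within $b$, or away from the move are unchanged.

If $a$ is not a tile, then $\mu(a,b)$ begins with $\sharp$ and no link is created. If $a$ is a tile, then in a link ending at $a$ the move raises $t'$ by one and lowers $j$ by one. If $a$ is ordinary and $b$ is not a letter, then in a link starting at $a$ it raises $t$ by one and $j$ by two. If $a$ is ordinary and $b$ is a letter, then $\hat c$ is followed by some $\delta^2z$, which is not a tile. If $a$ is a seed, the new link from $\hat c$ to $g$ has $t=1$ and $t'=j=0$. No other links arise, so (i) persists.

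Each new $\flat$ follows $\tau$ of a letter. A $\flat$ at the start of $a$ or $b$ either follows an opening bracket after the move or becomes $\tau(\flat)$. No $\flat$ follows the closing bracket that is removed. So (ii) persists.

By (i), $b\notin B_a$ when $a$ is an ordinary tile. By (ii), $b\ne\flat$ when $a=e_1$. So the entries in each alternating sum used for $\mu(a,b)$ are distinct. The word $\mu(a,b)$ therefore arises from exactly one monomial of $N$, and the permutations used are even.
\end{proof}

A \emph{block} is a word obtained by substituting words $a,b$ for $x,y$ in one monomial of \eqref{eq:N}. A block has $e_1$ as its last prime and as no other prime. Its prime $s_\lambda$, third from the end, determines its breadth and the positions of its alternating sums. Removing $\delta^2$ or $\tau$ at these positions recovers the entries of each sum up to order. Since all entries other than $a$ and $b$ are fixed by $\lambda$, \emph{a block determines $a$ and $b$}.

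\begin{lemma}\label{lem:undo}
Let $W$ be reachable in $n$ moves, and fix an occurrence $B$ of a block as a subword of $W$, ignoring labels. Then $W$ is reachable by $n$ moves of which the last creates $B$.
\end{lemma}

\begin{proof}
We use induction on $n$. The word $\delta(uvw)$ contains no block. Let the last move $W_1\to W$ create the occurrence $B_1$. There are three cases.

\step{Case I.} $B$ and $B_1$ share a prime at the same level. Each has $e_1$ only as its last prime, so they end at the same place. They then have the same $s_\lambda$, hence the same breadth. So $B=B_1$.

\step{Case II.} $B$ and $B_1$ are disjoint. Then $B$ occurs in $W_1$. By induction we may assume that it is created by move $n-1$. The last two moves act at disjoint places and can be exchanged.

\step{Case III.} One of $B,B_1$ lies inside a prime of the other. Having breadth at least $2$, the inner block is a subword of an argument $a$ or $b$ of the outer one.

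If $B$ is the inner block, it already occurs in $W_1$. If $B$ is the outer block, undoing the last move changes one of its arguments and leaves a block in $W_1$. By induction we may assume that this block of $W_1$ is created by move $n-1$. Since a block determines its arguments, the last two moves consist of a move on some $\delta(ab)$ and a move within $a$ or within $b$.

The argument containing the inner move is not a letter, either before or after that move. So the selection of the term $\mu(a,b)$ and of its new labels is the same in either order. The two moves can therefore be exchanged.
\end{proof}

\begin{prop}\label{prop:yes}
If there is a tiling, then \eqref{eq:N} satisfies none of {\rm(1), (2), (3), (6)}.
\end{prop}

\begin{proof}
Call a word \emph{good} if some labelling of it is reachable. Such a labelling is unique, by induction on the number of moves. Indeed, a good word without a block is $\delta(uvw)$. Otherwise, apply Lemma \ref{lem:undo} to the same block in two labellings. The two predecessors have the same underlying word, so they are equal, and the same move is applied to both.

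Let $\chi:F\to\bfk$ be linear, with value $1$ on good words and $0$ on other words. If a word of $q|_{N(a,b)}$ is good, then by Lemma \ref{lem:undo}, $q|_{\delta(ab)}$ is good and that word is $q|_{\mu(a,b)}$, for the unique labelling of $q|_{\delta(ab)}$. Conversely, if $q|_{\delta(ab)}$ is good, then $q|_{\mu(a,b)}$ is good, and it has coefficient $1$ by Lemma \ref{lem:inv}. In every case $\chi(q|_{\phi(a,b)})=0$. As $\chi(\delta(uvw))=1$, we conclude that
\[\delta(uvw)\notin I .\]

Define an operator on $A$ by $l\mapsto l'$ and $l_1l_2\mapsto N(l_1,l_2)$ for letters, and $W\mapsto0$ for $|W|\ge3$. Its square kills all products, and $N$ is deep, so it satisfies $\phi$. The resulting evaluation $F\to A$ fixes $A$ and kills both $I$ and $\delta(uvw)$. So $\delta(uvw)\in A+I$ would force $\delta(uvw)\in I$. Thus (6) fails.

Every word of $N(u,vw)$ has $u^{(M)}$ as one of its primes, and rewriting preserves this. In every word of $N(uv,w)$, the symbol $u$ lies inside at least $M$ brackets and $u^{(M)}$ is not one of the primes. Rewriting preserves this too, because rewriting a bracket around $u$ increases the number of brackets around $u$. So the descendants of the two expressions never share a word.

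A reduction of $N(uv,w)-N(u,vw)$ to $0$ would therefore reduce $N(uv,w)$ to $0$. It would follow that $\delta(uvw)=\phi(uv,w)+N(uv,w)\in I$, a contradiction. So (2) fails, and (1) and (3) fail by Theorem \ref{thm:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Form \eqref{eq:N} from the tile system of Lemma \ref{lem:tile}, and apply Propositions \ref{prop:no} and \ref{prop:yes}.
\end{proof}

\section{Summary and outlook}

When $N_0$ has order one, differential type is a rigid condition. It forces order one, termination and a Gr\"obner-Shirshov basis, and it can be decided by a single terminating computation. When $N_0=0$, it can already encode the halting problem. Over $\mathbb Q$, condition (2) can be confirmed by searching through all reductions, so Theorem \ref{thm:B} shows that it is $\Sigma_1$-complete.

One implication of \cite[Theorem 5.7]{GSZ} is not settled here in full generality, namely (1)$\Rightarrow$(6). Theorem \ref{thm:gen} proves that the reduced words are always independent. They also span under the hypotheses of Theorem \ref{thm:A} or of Lemma \ref{lem:suff}. Do they span for every identity of differential type?

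\end{document}
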